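\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q^N_{V_\beta}}
\newcommand{\cZ}{\mathcal Z^N_\beta}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Div}{div}

\title{The strong commutator model via two shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of the theorem of Guionnet and
Maurel-Segala on the two-matrix model with potential
$-\beta[X_1,X_2]^2+V_1(X_1)+V_2(X_2)$. When the dimension and then $\beta$ go
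to infinity, the matrices become commuting and independent, their spectra fill
the zeros of $V_1$ and $V_2$ with explicit weights, and the normalized free
energy is equivalent to an explicit multiple of $\beta^{-1/3}$. We use a
polynomial change of variables which preserves the commutator and Lebesgue
measure and puts all the wells on one line. One Gaussian integration then gives
the three statements together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integrals over several large Hermitian matrices count planar maps \cite{BIPZ}
and provide the basic models of free probability \cite{Voi}. With one matrix,
diagonalization leads to a gas of eigenvalues whose large $N$ behavior is well
understood \cite{BAG}. With two matrices the relative position of the
eigenvectors matters, and few models can be analyzed. A classical test case is
\begin{equation}\label{pot}
V_\beta(X_1,X_2)=-\beta[X_1,X_2]^2+V_1(X_1)+V_2(X_2).
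\end{equation}
For quadratic $V_1$ and $V_2$, Hoppe \cite{Hoppe} and Kazakov, Kostov and
Nekrasov \cite{KKN} solved it by integrating out one matrix. Berenstein, Hanada
and Hartnoll \cite{BHH} found that the spectral density becomes a parabola at
large $\beta$, and this computation extends to several wells as long as one of
the two potentials is quadratic \cite{GMV}. When neither is quadratic, the
model was studied numerically in \cite{KZ}.

The main result of Guionnet and Maurel-Segala \cite[Theorems 2.9 and 7.4]{GM}
describes the limit $N\to\infty$, then $\beta\to\infty$, for arbitrary
polynomials with non-degenerate global minima. Their proof bounds the operator
norms by means of flows, and truncates the potentials. It then diagonalizes one
matrix, selects sparsely populated intervals in its spectrum, cuts the other
matrix into blocks, and diagonalizes each block again. The blocks are treated
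with a large deviation principle, norm estimates for band matrices, and a
detailed study of two equilibrium problems. Commutation comes from the
Dyson--Schwinger equations, and independence from a second pass through the
upper bound.

In this article we prove the same theorem without these steps. The shears
$X_1\mapsto X_1+f(X_2)$ and $X_2\mapsto X_2-F(X_1)$ preserve both the
commutator and Lebesgue measure. We show that two polynomial shears move all
the zeros of $V_1(x)+V_2(y)$ to the $x$-axis, in such a way that the quadratic
approximation at each zero is almost a lower bound on a whole vertical strip.
The inequality passes from numbers to matrices at a cost $\beta^{-1/2}$,
whereas the free energy is of order $\beta^{-1/3}$. We can therefore
diagonalize the first new matrix and integrate out the second as a Gaussian.
The resulting gas is estimated by completing a square around a parabola. Since
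each \emph{pair} of zeros now has its own interval in the spectrum of a single
matrix, we obtain the joint law directly. The only a priori estimate we need is
a bound on moments, which takes one integration by parts.

Let us indicate where the ingredients come from. Shears preserving the
commutator are classical in the study of Calogero--Moser spaces \cite{BW}. The
closest idea to ours is that of Murali and Vieira \cite{MV}, who argue that
commutator models at strong coupling are invariant under area-preserving maps,
and use this to reduce to a potential quadratic in $y$. Their argument is at a
physics level of rigor, and is carried out for a single well in a different
scaling. The main new point here is Lemma \ref{shear}, which handles all the
wells at once by an exact change of variables and a global inequality. The
Gaussian integration is that of \cite{Hoppe,KKN}. The monotonicity of the
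commutator term used in Lemma \ref{moments} and the optimization of a sum of
powers $5/3$ both appear in \cite{GM}. Reordering words by Cauchy--Schwarz is
standard, see for instance \cite{MM,MV}, and the positivity argument of the
appendix goes back to Onsager \cite{Ons}.

\section{Notations and main results}

We equip the $N\times N$ Hermitian matrices with the measure
$dX=\prod_i dX_{ii}\prod_{i<j}d\Re X_{ij}\,d\Im X_{ij}$, and we write
$\tr=N^{-1}\Tr$ and $\|A\|_2=(\tr AA^*)^{1/2}$. A non-commutative polynomial
$P$ in two variables also defines a function on $\R^2$, which we denote by the
same letter.

\begin{assum}\label{ass}
For $i=1,2$, $V_i$ is a non-negative polynomial with real zeros
$z^i_1<\dots<z^i_{r_i}$, $r_i\ge1$, and $c^i_j:=V_i''(z^i_j)/2>0$ for all $j$.
\end{assum}

With $V_\beta$ as in \eqref{pot}, we consider the probability measure
$$
d\Q(X_1,X_2)=\frac{1}{\mathbb Z^N_{V_\beta}}\,
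e^{-N\Tr V_\beta(X_1,X_2)}\,dX_1\,dX_2
$$
and denote its expectation by $\E$. Weyl's integration formula
\cite[Section 4.1]{AGZ} states that there is a constant $w_N$ such that, for
every measurable $\Psi\ge0$ invariant under unitary conjugation,
$$
\int\Psi(X)\,dX=w_N\int_{\R^N}\Psi(\Diag x)\prod_{i<j}(x_i-x_j)^2\,dx.
$$
We normalize the partition function as
$$
\cZ=\Big(\frac{2\beta N}{\pi}\Big)^{N(N-1)/2}\,
\frac{\mathbb Z^N_{V_\beta}}{w_N}.
$$
This is the quantity estimated in \cite[Theorem 7.4]{GM}, where the division by
$w_N$ is implicit. Finally we set
$$
\Sigma_i=\sum_j(c^i_j)^{-1/2},\qquad
\gamma^i_j=\frac{(c^i_j)^{-1/2}}{\Sigma_i},\qquad
\nu_i=\sum_j\gamma^i_j\delta_{z^i_j},\qquad \nu=\nu_1\otimes\nu_2 .
$$

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the following holds.
\begin{enumerate}
\item For every non-commutative polynomial $P$ and every $\theta>0$, if $\beta$
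is large enough and $N\ge N_0(\beta)$,
\begin{equation}\label{tail}
\Q\big(|\tr P(X_1,X_2)-\nu(P)|>\theta\big)\le 2^{1-N}.
\end{equation}
Moreover, almost surely,
$$
\lim_{\beta\to\infty}\limsup_{N\to\infty}|\tr P(X_1,X_2)-\nu(P)|=0,
$$
and the same is true with $\E[\tr P(X_1,X_2)]$ in place of $\tr P(X_1,X_2)$.
\item Let $\varepsilon>0$ be such that each
$J^i_j=[z^i_j-\varepsilon,z^i_j+\varepsilon]$ contains only one zero of $V_i$.
Then, almost surely, for all $i,j,a,b$,
\begin{gather*}
\lim_{\beta\to\infty}\limsup_{N\to\infty}
\big|\tr 1_{J^i_j}(X_i)-\gamma^i_j\big|=0,\\
\lim_{\beta\to\infty}\limsup_{N\to\infty}
\big|\tr\big(1_{J^1_a}(X_1)1_{J^2_b}(X_2)\big)-\gamma^1_a\gamma^2_b\big|=0.
\end{gather*}
\item With $c_*=\frac35\big(\frac{3\pi}{2\Sigma_1\Sigma_2}\big)^{2/3}$,
$$
\lim_{\beta\to\infty}\limsup_{N\to\infty}
\Big|\frac{\beta^{1/3}}{N^2}\ln\cZ+c_*\Big|=0 .
$$
\end{enumerate}
\end{theorem}

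The almost sure statements hold for any coupling of the laws $\Q$: for each
$\beta$, the $\limsup$ is almost surely bounded by a deterministic number,
which goes to zero as $\beta\to\infty$.

\begin{remark}
Theorem \ref{main} contains Theorems 2.9 and 7.4 of \cite{GM}, with one
numerical correction. The closed form printed in \cite[Lemma 8.13]{GM} would
give the prefactor $\frac32$ instead of $\frac35$ in $c_*$. The integral from
which it is derived is $\int cx^2\rho+\pi\int\rho^2$, for the probability
density $\rho=(\lambda-cx^2)_+/2\pi$. By \eqref{parabola} below, its value is
$\frac35(3\pi/2)^{2/3}c^{1/3}$, in agreement with our constant.
\end{remark}

Section \ref{sectight} bounds the moments, Section \ref{secshear} constructs
the change of variables, and Section \ref{secproof} proves the theorem. The
appendix contains the estimate on the energy of one well. Throughout, $C$
denotes finite constants which depend neither on $N$ nor on $\beta$.

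\section{Tightness of the moments and reordering}\label{sectight}

\begin{lemma}[{\bf Moments}]\label{moments}
For every integer $k\ge0$ there is a constant $C_k$ such that
$\|\tr X_i^{2k}\|_{L^{N+1}(\Q)}\le C_k$ for all $N\ge1$, $\beta\ge0$ and
$i=1,2$.
\end{lemma}

\begin{proof}
By symmetry take $i=1$. Choose $\kappa,A>0$ with $xV_1'(x)\ge\kappa x^2-A$ on
$\R$. Put $m_k=\tr X_1^{2k}$, and consider the polynomial vector field
$\xi=m_{k+1}^NX_1^{2k+1}$ in the variable $X_1$. The density of $\Q$ decays at
least like a Gaussian, so integration by parts gives
$\E[N\partial_\xi\Tr V_\beta]=\E[\Div\xi]$.

In a basis where $X_1=\Diag x$, the derivative of $-\Tr[X_1,X_2]^2$ in the
direction $X_1^{2k+1}$ is
$$
2\sum_{i,j}(x_i-x_j)(x_i^{2k+1}-x_j^{2k+1})|(X_2)_{ij}|^2\ge0 .
$$
Hence $N\partial_\xi\Tr V_\beta\ge N^2m_{k+1}^N(\kappa m_{k+1}-Am_k)$. On the
other hand,
\begin{align*}
\Div\xi&=N^2m_{k+1}^N\sum_{p=0}^{2k}\tr X_1^p\,\tr X_1^{2k-p}
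+N(2k+2)\,m_{k+1}^{N-1}m_{2k+1}\\
&\le N^2(4k+3)\,m_{k+1}^Nm_k,
\end{align*}
by H\"older's inequality and because $m_{2k+1}\le Nm_km_{k+1}$. Therefore
$\kappa\E[m_{k+1}^{N+1}]\le(A+4k+3)\E[m_{k+1}^Nm_k]$. H\"older's inequality
gives $\kappa\|m_{k+1}\|_{L^{N+1}}\le(A+4k+3)\|m_k\|_{L^{N+1}}$, and we
conclude by induction from $m_0=1$.
\end{proof}

For Hermitian $X,Y$, let $M_k(X,Y)=1+\tr X^{2k}+\tr Y^{2k}$. By H\"older's
inequality for Schatten norms,
\begin{equation}\label{holder}
|\tr w(X,Y)|\le M_k(X,Y)\quad\text{for every word $w$ of length at most $2k$.}
\end{equation}
If $(u_i)$ and $(v_j)$ are orthonormal eigenbases of $X$ and $Y$, with
eigenvalues $(x_i)$ and $(y_j)$, we define a probability measure on $\R^2$ by
$$
\mu_{X,Y}=\frac1N\sum_{i,j}|\langle u_i,v_j\rangle|^2\delta_{(x_i,y_j)} .
$$
It satisfies $\mu_{X,Y}\big(g(x)h(y)\big)=\tr g(X)h(Y)$ for all functions
$g,h$. Through this measure, the next lemma turns pointwise inequalities on
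$\R^2$ into trace inequalities.

\begin{lemma}[{\bf Reordering}]\label{reorder}
If $P$ is a non-commutative polynomial of degree at most $k$, there is a
constant $C_P$ such that for all Hermitian $X,Y$,
$$
|\tr P(X,Y)-\mu_{X,Y}(P)|\le C_P\,M_k(X,Y)^{1/2}\,\|[X,Y]\|_2 .
$$
\end{lemma}

\begin{proof}
The left-hand side vanishes for $P=X^jY^l$. Any word can be brought to this
form by exchanging adjacent letters. Each exchange modifies the trace by
$\pm\tr(w[X,Y])$ for a word $w$ of length at most $k$, and
$\|w\|_2^2\le M_k(X,Y)$ by \eqref{holder}. The Cauchy--Schwarz inequality
concludes the proof.
\end{proof}

\section{Alignment of the wells}\label{secshear}

Let $\cS=\{1,\dots,r_1\}\times\{1,\dots,r_2\}$. For $s=(a,b)\in\cS$ we write
$$
p_s=(z^1_a,z^2_b),\qquad c_s=c^1_a,\qquad d_s=c^2_b,\qquad
\gamma_s=\gamma^1_a\gamma^2_b=\frac{(c_sd_s)^{-1/2}}{\Sigma_1\Sigma_2},
$$
so that $\nu=\sum_s\gamma_s\delta_{p_s}$. Given real polynomials $f,F$ of one
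variable, we set
\begin{align*}
T(x,y)&=\big(x-f(y+F(x)),\;y+F(x)\big),\\
G(x,y)&=V_1\big(x-f(y+F(x))\big)+V_2\big(y+F(x)\big).
\end{align*}
These formulas make sense both for real numbers and for Hermitian matrices. The
map $T$ is the composition of two shears, each of which adds to one variable a
polynomial in the other. It is therefore a bijection with polynomial inverse,
it preserves the commutator, and it preserves Lebesgue measure by Fubini's
theorem.

\begin{lemma}[{\bf Two shears}]\label{shear}
For every $\delta\in(0,1)$ there are polynomials $f,F$, a number $\eta>0$ and
disjoint intervals $I_s=[t_s-\ell,t_s+\ell]$, $s\in\cS$, with $\ell>0$, such
that:
\begin{enumerate}
\item[(a)] $T(t_s,0)=p_s$, and $G(t_s+u,y)-c_su^2-d_sy^2$ contains only
monomials of degree at least $3$ in $(u,y)$;
\item[(b)] $G(x,y)\ge(1-\delta)\big(c_s(x-t_s)^2+d_sy^2\big)$ for all
$x\in I_s$ and $y\in\R$;
\item[(c)] $G(x,y)\ge\eta$ for all $x\notin\bigcup_sI_s$ and $y\in\R$.
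\end{enumerate}
\end{lemma}

\begin{proof}
We take $f$ flat at the zeros of $V_2$ and steep elsewhere:
$$
f(y)=L\int_0^yV_2(t)\,dt,\qquad t_s=z^1_a+f(z^2_b)\quad\text{for }s=(a,b).
$$
For large $L$ the $t_s$ are distinct, so by Hermite interpolation there is a
polynomial $F$ with $F(t_s)=z^2_b$ and $F'(t_s)=0$ for all $s$. Then
$T(t_s,0)=p_s$. Since $f'(z^2_b)=0$, the differential of $T$ at $(t_s,0)$ is
the identity, and (a) follows.

For (b), let $H(u,y)=G(t_s+u,y)-(1-\delta)(c_su^2+d_sy^2)$. The polynomial
$V_2$ either has degree at least $4$ or equals $d_s(\cdot-z^2_b)^2$. In both
cases,
\begin{equation}\label{growth}
V_2(z+y)-(1-\delta)d_sy^2\to+\infty\quad\text{as }|y|\to\infty,
\end{equation}
uniformly for $z$ in a bounded set. On the line $u=0$,
$$
H(0,y)=V_1\Big(z^1_a-L\int_0^yV_2(z^2_b+t)\,dt\Big)
+\Big[V_2(z^2_b+y)-(1-\delta)d_sy^2\Big].
$$
The bracket does not depend on $L$, and it is positive for all $y\neq0$ outside
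a compact subset of $\R\setminus\{0\}$. The first term is non-negative, and it
goes to infinity with $L$, uniformly on this compact set. We can thus fix $L$
so that $H(0,y)>0$ for all $y\ne0$ and all $s$. Now $H\ge0$ near the origin by
(a), and $H\ge0$ for $|u|\le1$ and $|y|$ large by \eqref{growth}. The remaining
values of $y$ lie in a compact set on which $H(0,y)>0$. By continuity, $H\ge0$
on $[-\ell,\ell]\times\R$ for small $\ell$.

Finally $T$ is a homeomorphism of $\R^2$, so $G$ goes to infinity at infinity
and vanishes only at the points $(t_s,0)$. This gives (c).
\end{proof}

\section{The commutator model at low temperature}\label{secproof}

In this section we prove Theorem \ref{main}. For $\alpha\in[0,1]^\cS$, let
$$
\Phi(\alpha)=\frac35\Big(\frac{3\pi}2\Big)^{2/3}
\sum_s(c_sd_s)^{1/3}\alpha_s^{5/3}.
$$
As $(c_sd_s)^{1/3}\gamma_s^{2/3}=(\Sigma_1\Sigma_2)^{-2/3}$ for every $s$, we
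have $\Phi(\gamma)=c_*$ and $\partial_s\Phi(\gamma)=\frac53c_*$. The function
$t^{5/3}$ is uniformly convex on $[0,1]$, so there is $\omega>0$, depending
only on $V_1$ and $V_2$, such that
\begin{equation}\label{convex}
\Phi(\alpha)\ge c_*-\tfrac53c_*\Big(1-\sum_s\alpha_s\Big)
+\omega|\alpha-\gamma|^2 .
\end{equation}

We fix $P$ and $\delta\in(0,\frac14)$, and apply Lemma \ref{shear}. From now on
the constants $C$ may depend on $P$ and $\delta$, and all estimates are meant
for $\beta$ large enough and $N\ge N_0(\beta)$. In particular, terms of order
$N^{-1}\ln N$ are absorbed in $C\beta^{-1/2}$.

\medskip\noindent{\bf Change of variables.}
Let $(X,Y)=T^{-1}(X_1,X_2)$ and $\mu=\mu_{X,Y}$. Since $T$ preserves the
commutator and Lebesgue measure, Weyl's formula gives, for every
$\Psi(X,Y)\ge0$ invariant under simultaneous unitary conjugation,
\begin{equation}\label{weyl}
\cZ\,\E[\Psi]=\int\Psi\,e^{-N^2(\beta\|[X,Y]\|_2^2+\tr G(X,Y))}
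\prod_{i<j}\frac{2\beta N(x_i-x_j)^2}{\pi}\,dx\,dY,
\end{equation}
where $X=\Diag x$. We will compare the exponent with a quadratic form in $Y$.
For $\beta'>0$ and a function $q\ge0$, write $q_{ij}=(q(x_i)+q(x_j))/2$. Then
\begin{equation}\label{form}
N^2\big(\beta'\|[X,Y]\|_2^2+\tr q(X)Y^2\big)
=N\sum_{i,j}\big(\beta'(x_i-x_j)^2+q_{ij}\big)|Y_{ij}|^2,
\end{equation}
and for $t=x_i-x_j\ne0$ the integral over the entry $Y_{ij}$ is
\begin{equation}\label{gauss}
\frac{2\beta Nt^2}{\pi}\int_{\mathbb C}
e^{-2N(\beta't^2+q_{ij})|\zeta|^2}d^2\zeta
=\frac{\beta t^2}{\beta't^2+q_{ij}} .
\end{equation}

\medskip\noindent{\bf Lower bound.}
Let $\rho_s$ and $\lambda_s$ be the parabola and the level defined in
\eqref{defrho}, with parameters $(c,d,\alpha)=(c_s,d_s,\gamma_s)$. Then
$\frac35\sum_s\gamma_s\lambda_s=c_*\beta^{-1/3}$. The probability density
$\rho=\sum_s\rho_s(\cdot-t_s)$ is bounded by $C\beta^{1/6}$, and it is
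supported within distance $C\beta^{-1/6}$ of the $t_s$, hence in
$\bigcup_sI_s$.

Take $\beta'=\beta$ and $q=\sum_sd_s1_{I_s}$. Let $\mathbf E$ denote the
expectation under the following trial law. The $x_i$ are independent with
density $\rho$. Given $x$, the density of $Y$ is proportional to the
exponential of minus \eqref{form}, so that the $Y_{ij}$, $i\le j$, are
independent centered Gaussian variables with
$$
\mathbf E\big[|Y_{ij}|^2\,\big|\,x\big]
=\frac1{2N(\beta(x_i-x_j)^2+q_{ij})}.
$$
By \eqref{weyl} and \eqref{gauss},
$$
\cZ\ge\mathbf E\bigg[\prod_i\frac{\sqrt{\pi/(Nq(x_i))}}{\rho(x_i)}
\prod_{i<j}\Big(1+\frac{q_{ij}}{\beta(x_i-x_j)^2}\Big)^{-1}
e^{-N^2\tr(G(X,Y)-q(X)Y^2)}\bigg].
$$
The first product is at least $e^{-N\ln N}$, so Jensen's inequality gives
\begin{multline}\label{jensen}
-\frac{\ln\cZ}{N^2}\le
\frac12\mathbf E\ln\Big(1+\frac{q_{12}}{\beta(x_1-x_2)^2}\Big)\\
+\mathbf E\tr\big(G(X,Y)-q(X)Y^2\big)+C\beta^{-1/2}.
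\end{multline}
The logarithm is at most $C/\beta$ when $x_1$ and $x_2$ lie in different
intervals $I_s$. By \eqref{young}, the first term is therefore at most
$\frac25\sum_s\gamma_s\lambda_s+C/\beta$.

For the second term we use that, for every fixed $k$,
\begin{equation}\label{trial}
\mathbf E\|[X,Y]\|_2^2\le\frac1{2\beta},\qquad
\mathbf E\tr Y^{2k}\le C\beta^{-k/3}.
\end{equation}
The first bound is read off the variances. The second is Wigner's count
\cite[Section 2.1]{AGZ}. Expand the trace over closed walks of length $2k$;
only those using each of their edges at least twice contribute. The variances
are at most $C/N$, so walks with at most $k$ vertices contribute $O(1/N)$. The
others go around a tree with $k$ edges, which has at most $4^k$ shapes and
$N^{k+1}$ labelings. Integrating the $x_i$ one leaf at a time bounds the weight
of such a walk by $(\sigma^2/N)^k$, where
$$
\sigma^2=\|\rho\|_\infty\int_\R\frac{dt}{2(\beta t^2+\min_sd_s)}
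\le C\beta^{-1/3}.
$$
This proves \eqref{trial}.

By Lemma \ref{reorder}, \eqref{trial} and Cauchy--Schwarz, the second term of
\eqref{jensen} is at most $\mathbf E\,\mu(G-q(x)y^2)+C\beta^{-1/2}$. For
$x=t_s+u\in I_s$, Lemma \ref{shear}(a) shows that $G-q(x)y^2$ is the sum of
$c_su^2$ and of multiples of $u^jy^l$ with $j+l\ge3$. Here
$|u|\le C\beta^{-1/6}$ and $\mathbf E\,\mu(|y|^l)\le C\beta^{-l/6}$, so these
monomials contribute at most $C\beta^{-1/2}$. By \eqref{parabola}, the terms
$c_su^2$ contribute $\frac15\sum_s\gamma_s\lambda_s$. Altogether,
\begin{equation}\label{lower}
-\frac{\ln\cZ}{N^2}\le c_*\beta^{-1/3}+C\beta^{-1/2}
\le(1+\delta)c_*\beta^{-1/3}.
\end{equation}

\medskip\noindent{\bf Upper bound.}
Let $k$ bound the degrees of the non-commutative polynomials $G$ and
$P\circ T$. Since $X$ and $Y$ are fixed polynomials in $(X_1,X_2)$, Lemma
\ref{moments} and \eqref{holder} give a constant $K$, independent of $N$ and
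$\beta$, with $\|M_k(X,Y)\|_{L^{N+1}(\Q)}\le K$. By Markov's inequality, the
event $B=\{M_k(X,Y)\le2K\}$ satisfies $\Q(B^c)\le2^{-N}$. We set
$$
\alpha_s=\tr1_{I_s}(X),\qquad \Theta=\|[X,Y]\|_2^2+\mu(G).
$$
On $B$, Lemma \ref{reorder} gives
$$
\tr G(X,Y)\ge\mu(G)-C\|[X,Y]\|_2
\ge\mu(G)-\sqrt\beta\,\|[X,Y]\|_2^2-C\beta^{-1/2}.
$$
We now take $\beta'=\beta-2\sqrt\beta$, $(c'_s,d'_s)=(1-\delta)^2(c_s,d_s)$ and
$$
v(x)=\sum_sc_s'(x-t_s)^21_{I_s}(x),\qquad q=\sum_sd_s'1_{I_s}.
$$
By Lemma \ref{shear}(b), $(1-\delta)G\ge v(x)+q(x)y^2$ on $\R^2$. Integrating
against $\mu$, we obtain on $B$
\begin{multline*}
\beta\|[X,Y]\|_2^2+\tr G(X,Y)-\delta\Theta\\
\ge\beta'\|[X,Y]\|_2^2+\tr q(X)Y^2+\tr v(X)-C\beta^{-1/2}.
\end{multline*}
We insert this bound in \eqref{weyl} with
$$
\Psi=1_B\exp\Big\{N^2\big(\delta\Theta
+(1-2\delta)\beta^{-1/3}\Phi(\alpha)\big)\Big\}.
$$
Of the constraint $B$ we then keep only the bounds $|x_i|,|Y_{ii}|\le C\sqrt N$,
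so that these $2N$ variables range over a set of volume $e^{O(N\ln N)}$. We
integrate the off-diagonal entries with \eqref{gauss}, whose right-hand side is
at most $\frac\beta{\beta'}(1+\frac{q_{ij}}{\beta t^2})^{-1}$. Since
$\ln(\beta/\beta')\le C\beta^{-1/2}$, we find
$$
\frac{\ln(\cZ\,\E[\Psi])}{N^2}\le C\beta^{-1/2}
+\sup_x\Big\{(1-2\delta)\beta^{-1/3}\Phi(\alpha)-\mathcal E(x)\Big\},
$$
where
$$
\mathcal E(x)=\frac1N\sum_iv(x_i)
+\frac1{N^2}\sum_{i<j}\ln\Big(1+\frac{q_{ij}}{\beta(x_i-x_j)^2}\Big).
$$
All the terms of $\mathcal E$ are non-negative. We keep only the pairs lying in
a common interval $I_s$, and apply Lemma \ref{well} in each interval with
$(c,d)=(c'_s,d'_s)$. This gives
$\mathcal E(x)\ge(1-\delta)^{4/3}\beta^{-1/3}\Phi(\alpha)-C\beta^{-1/2}$. As
$(1-\delta)^{4/3}\ge1-2\delta$, we get
$\cZ\,\E[\Psi]\le e^{CN^2\beta^{-1/2}}$.

By Lemma \ref{shear}(c), $1-\sum_s\alpha_s\le\Theta/\eta$. For large $\beta$,
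the linear term of \eqref{convex}, multiplied by $\beta^{-1/3}$, is thus
absorbed by $\delta\Theta/2$. With
$$
D=\frac\delta2\,\Theta+\frac\omega2\,\beta^{-1/3}|\alpha-\gamma|^2\ge0,
$$
we conclude that
\begin{equation}\label{upper}
\cZ\,\E\big[1_Be^{N^2D}\big]\le
\exp\big\{-N^2(1-3\delta)c_*\beta^{-1/3}\big\}.
\end{equation}

\medskip\noindent{\bf Conclusion.}
The expectation in \eqref{upper} is at least $1/2$ and $\delta$ is arbitrary,
so \eqref{lower} and \eqref{upper} prove point (3).

They also give $\E[1_Be^{N^2D}]\le\exp\{4\delta c_*\beta^{-1/3}N^2\}$. By
Markov's inequality,
$$
\Q\big(B\cap\{D>5\delta c_*\beta^{-1/3}\}\big)
\le e^{-\delta c_*\beta^{-1/3}N^2}\le2^{-N}.
$$
Hence, with probability at least $1-2^{1-N}$, the event $B$ occurs and
\begin{equation}\label{good}
\Theta\le10c_*\beta^{-1/3},\qquad|\alpha-\gamma|^2\le10\delta c_*/\omega .
\end{equation}
On $\R^2$ we have
$$
\Big|P\circ T(x,y)-\sum_sP(p_s)1_{I_s}(x)\Big|
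\le C\sqrt{G(x,y)}\,\big(1+|x|^k+|y|^k\big).
$$
This follows from the mean value theorem and Lemma \ref{shear}(a),(b) when
$x\in I_s$, and from Lemma \ref{shear}(c) otherwise. We integrate against
$\mu$, and use Cauchy--Schwarz and Lemma \ref{reorder} for $P\circ T$. On $B$
this gives
$$
|\tr P(X_1,X_2)-\nu(P)|\le
C\sqrt\Theta+|\alpha-\gamma|\Big(\sum_s|P(p_s)|^2\Big)^{1/2}.
$$
Under \eqref{good}, the last term is at most $\theta/2$ if $\delta$ was chosen
small enough, and the first is then at most $\theta/2$ for large $\beta$. This
proves \eqref{tail}. The almost sure statement follows from the Borel--Cantelli
lemma. The statement in expectation follows because $\E|\tr P(X_1,X_2)|^2$ is
bounded uniformly in $N$ and $\beta$, by Lemma \ref{moments} and
\eqref{holder}. Point (1) is proved.

Finally, let $R$ be one of the rectangles $J^1_a\times J^2_b$,
$J^1_a\times\R$ or $\R\times J^2_b$. The traces in point (2) are the numbers
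$\mu_{X_1,X_2}(R)$, and $\nu(\partial R)=0$. Since $\nu$ has compact support,
convergence of moments to those of $\nu$ implies weak convergence. So
$|\mu_{X_1,X_2}(R)-\nu(R)|\le\theta$ as soon as finitely many moments of
$\mu_{X_1,X_2}$ are close enough to those of $\nu$, their number and the
precision depending only on $\nu$, $R$ and $\theta$. These moments are the
traces $\tr X_1^jX_2^l$, and point (2) follows from point (1). \qed

\section{Appendix: the energy of a quadratic well}

Let $c,d>0$, $\alpha\in[0,1]$ and $\beta\ge1$. We set $m=\sqrt{d/\beta}$ and
$\phi(t)=\ln(1+m^2/t^2)$, so that $\int_\R\phi=2\pi m$. We define
\begin{equation}\label{defrho}
\lambda=\Big(\frac{3\pi\alpha}{2}\Big)^{2/3}\Big(\frac{cd}{\beta}\Big)^{1/3},
\qquad h(x)=(\lambda-cx^2)_+,\qquad\rho=\frac{h}{2\pi m}.
\end{equation}
Direct integration gives
\begin{equation}\label{parabola}
\int\rho=\alpha,\qquad\int cx^2\rho=\frac15\alpha\lambda,\qquad
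\pi m\int\rho^2=\frac25\alpha\lambda .
\end{equation}
Since $2\rho(x)\rho(y)\le\rho(x)^2+\rho(y)^2$, it follows that
\begin{equation}\label{young}
\frac12\iint\phi(x-y)\rho(x)\rho(y)\,dx\,dy\le\frac25\alpha\lambda .
\end{equation}
The next lemma shows that no configuration of points does significantly better
than this parabola.

\begin{lemma}[{\bf One well}]\label{well}
There is a constant $C$, depending only on $c$ and $d$, such that for all
$0\le n\le N$ and $x_1,\dots,x_n\in\R$, with $\alpha=n/N$,
$$
\frac1N\sum_icx_i^2+\frac1{N^2}\sum_{i<j}\phi(x_i-x_j)
\ge\frac35\alpha\lambda-C\beta^{-1/2}-\frac{C+\ln N}N .
$$
\end{lemma}

\begin{proof}
We regularize $\phi$ by
$$
\psi(t)=\ln\frac{t^2+m^2}{t^2+m^2/N^2}
=\int_0^\infty e^{-ut^2}\big(e^{-um^2/N^2}-e^{-um^2}\big)\frac{du}u .
$$
Then $0\le\psi\le\phi$, $\psi(0)=2\ln N$ and $\int(\phi-\psi)=2\pi m/N$. As a
positive mixture of Gaussians, $\psi$ is positive definite. Expanding
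$\iint\psi(x-y)\,d\chi(x)\,d\chi(y)\ge0$ for
$\chi=\frac1N\sum_i\delta_{x_i}-\rho\,dx$, and using \eqref{young}, we get
\begin{equation}\label{onsager}
\frac1{N^2}\sum_{i<j}\phi(x_i-x_j)\ge
\frac1N\sum_i(\psi*\rho)(x_i)-\frac25\alpha\lambda-\frac{\ln N}N .
\end{equation}
Next, $\psi*\rho\ge\phi*\rho-\lambda/N$, and
$$
(\phi*\rho)(x)=\frac1{2\pi}\int_\R\ln(1+t^{-2})\,h(x-mt)\,dt .
$$
The function $h$ takes values in $[0,\lambda]$ and is
$2\sqrt{c\lambda}$-Lipschitz. Bounding a minimum by a geometric mean,
$$
|h(x-mt)-h(x)|\le\min\big(\lambda,\,2\sqrt{c\lambda}\,m|t|\big)
\le C\beta^{-1/2}|t|^{1/2}.
$$
As $|t|^{1/2}\ln(1+t^{-2})$ is integrable, we deduce that
$\psi*\rho\ge h-C\beta^{-1/2}-C/N$. We insert this in \eqref{onsager} and
conclude with $cx^2+h(x)\ge\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni,
\emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

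\bibitem{BAG} G.~Ben Arous and A.~Guionnet, Large deviations for Wigner's law
and Voiculescu's non-commutative entropy, \emph{Probab. Theory Related Fields}
108 (1997), 517--542.

\bibitem{BHH} D.~Berenstein, M.~Hanada and S.~A. Hartnoll, Multi-matrix models
and emergent geometry, \emph{JHEP} 02 (2009), 010.

\bibitem{BW} Yu.~Berest and G.~Wilson, Automorphisms and ideals of the Weyl
algebra, \emph{Math. Ann.} 318 (2000), 127--147.

\bibitem{BIPZ} E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.-B. Zuber, Planar
diagrams, \emph{Comm. Math. Phys.} 59 (1978), 35--51.

\bibitem{GMV} A.~Guerrieri, H.~Murali and P.~Vieira, Universality of heavy
operators in matrix models, \emph{JHEP} 02 (2026), 074.

\bibitem{GM} A.~Guionnet and \'E.~Maurel-Segala, Matrix models at low
temperature, arXiv:2210.05239 (2022).

\bibitem{Hoppe} J.~Hoppe, Quantum theory of a massless relativistic surface and
a two-dimensional bound state problem, \emph{Soryushiron Kenkyu} 80 (1989),
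145--202.

\bibitem{KKN} V.~Kazakov, I.~Kostov and N.~Nekrasov, D-particles, matrix
integrals and KP hierarchy, \emph{Nuclear Phys. B} 557 (1999), 413--442.

\bibitem{KZ} V.~Kazakov and Z.~Zheng, Analytic and numerical bootstrap for
one-matrix model and ``unsolvable'' two-matrix model, \emph{JHEP} 06 (2022),
030.

\bibitem{MM} A.~Martina and H.~Murali, On the strong coupling limit of
Yang--Mills matrix models, arXiv:2607.21593 (2026).

\bibitem{MV} H.~Murali and P.~Vieira, What is the simplest holographic matrix
model?, arXiv:2608.14781 (2026).

\bibitem{Ons} L.~Onsager, Electrostatic interaction of molecules,
\emph{J. Phys. Chem.} 43 (1939), 189--196.

\bibitem{Voi} D.~Voiculescu, Limit laws for random matrices and free products,
\emph{Invent. Math.} 104 (1991), 201--220.

\end{thebibliography}

\end{document}
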